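\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\bk}{\mathbf k}
\newcommand{\one}{\mathbf 1}

\title{Norm hypergraphs via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Pohoata and Zakharov that
$$\ex_d(n,K^{(d)}_{s_1,\ldots,s_d})=\Omega\left(n^{d-1/m}\right),\qquad m=s_1\cdots s_{d-1},$$
whenever $s_d>((d-1)(m-1))!$. The proof uses no commutative algebra, algebraic geometry or randomness, and it works under the weaker assumption $s_d>(d-1)^{m-1}(m-1)!$.
\end{abstract}

\section{Introduction}

Fix integers $d\ge2$ and $s_1,\ldots,s_d\ge 2$, and put $m=s_1\cdots s_{d-1}$. We write $K^{(d)}_{s_1,\ldots,s_d}$ for the $d$-uniform hypergraph whose edges are all the transversals of $d$ disjoint sets of sizes $s_1,\ldots,s_d$. Its Tur\'an number $\ex_d(n,K^{(d)}_{s_1,\ldots,s_d})$ is the largest number of edges in an $n$-vertex $d$-uniform hypergraph containing no copy of it. For graphs, K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} bounded this number by $O(n^{2-1/s_1})$. The norm graphs of Koll\'ar, R\'onyai and Szab\'o \cite{KRS} attain this bound for $s_2>s_1!$, and the projective norm graphs of Alon, R\'onyai and Szab\'o \cite{ARS} attain it for $s_2>(s_1-1)!$.

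In every uniformity, Erd\H{o}s \cite{Erd} proved that
\begin{equation}\label{upper}
\ex_d(n,K^{(d)}_{s_1,\ldots,s_d})=O\left(n^{d-1/m}\right),
\end{equation}
and Mubayi \cite{Mub02} conjectured that this is the true order when $s_d$ is the largest of the $s_i$. Ma, Yuan and Zhang \cite{MYZ} confirmed the conjecture for very large $s_d$ using random polynomials. Pohoata and Zakharov \cite{PZ} then extended norm graphs to hypergraphs and obtained an explicit threshold.

\begin{theorem}[Pohoata--Zakharov]\label{thm:PZ}
If $s_d\ge((d-1)(m-1))!+1$, then $\ex_d(n,K^{(d)}_{s_1,\ldots,s_d})=\Omega(n^{d-1/m})$.
\end{theorem}

The proof in \cite{PZ} has three ingredients. The first is a lemma quoted from \cite{KRS}, which bounds the number of solutions of a system of product equations and is proved there by commutative algebra. The second is a random subhypergraph, built from $d$ independent transversals of the Galois orbits outside all proper subfields. The third is a reduction which enlarges the $m$ equations of a common neighborhood to $(d-1)m$ conjugate equations, and then divides and changes variables until the quoted lemma applies.

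More recently, Chen, Liu, Yang and Ye \cite{CLYY}, building on work of Bukh \cite{Bukh}, lowered the threshold to $9^{m+o_d(m)}$. Their argument needs considerably more algebraic geometry, and it does not recover Theorem \ref{thm:PZ} for small $m$. Mubayi \cite{Mub25} found a short reduction from hypergraphs to graphs, but it loses a factor $n^{o(1)}$ and excludes only those copies whose parts lie in prescribed vertex classes.

Here we prove the following statement from first principles.

\begin{theorem}\label{thm:main}
If $s_d\ge(d-1)^{m-1}(m-1)!+1$, then $\ex_d(n,K^{(d)}_{s_1,\ldots,s_d})=\Omega(n^{d-1/m})$.
\end{theorem}

Since $k^rr!=k\cdot2k\cdots rk\le(kr)!$, this contains Theorem \ref{thm:PZ}, including the graph case of \cite{ARS}. For $d\ge3$ it is stronger. For instance, together with \eqref{upper} it gives $\ex_3(n,K^{(3)}_{2,2,t})=\Theta(n^{11/4})$ for $t\ge49$, where Theorem \ref{thm:PZ} requires $t\ge721$.

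We keep the norm equation of \cite{PZ} and change its analysis. The lemma from \cite{KRS} is replaced by a dimension count that needs only division by linear polynomials. This count applies to the $m$ equations as they stand, so the third ingredient disappears. The second shrinks to the choice of a maximal independent set in a graph of bounded degree.

\section{Norm hypergraphs revisited}

Our only tool is the following lemma. We deduce Theorem \ref{thm:main} from it in Section \ref{sec:con} and prove it in Section \ref{sec:count}.

\begin{lemma}\label{lem:count}
Let $\F$ be a field, let $k,r\ge1$, and let
$$P_j=f_{j1}(y_1)\,f_{j2}(y_2)\cdots f_{jr}(y_r),\qquad j=0,1,\ldots,r,$$
where each $f_{jh}$ has degree $k$ and splits into linear factors over $\F$. Suppose that $f_{jh}$ and $f_{j'h}$ have no common root whenever $j\ne j'$. Then the system $P_0=P_1=\cdots=P_r$ has at most $k^rr!$ solutions in $\F^r$.
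\end{lemma}

The case $k=1$ is a projective form of the lemma of Koll\'ar, R\'onyai and Szab\'o. The number $k^rr!$ is the B\'ezout number of the system on $(\mathbb P^1)^r$; for the connection between this variety and norm graphs, see Ball and Pepe \cite{BP}. Our proof is modeled on the classical computation of a degree from Hilbert functions of successive sections \cite[Section I.7]{Har}, and on the graded Nakayama lemma, but it uses none of that theory.

\subsection{Construction}\label{sec:con}

Put $k=d-1$ and $r=m-1$. Take a prime $p$, let $q=p^r$ and $K=\F_{q^k}$, and let $N:K\to\F_p$ be the norm,
$$N(z)=\prod_{h=1}^{r}\prod_{a=0}^{k-1}z^{q^ap^{h-1}}.$$
Let $\alpha_1,\ldots,\alpha_{d-1}$ be a basis of $K$ over $\F_q$ and let $\alpha_d$ be their sum. Then any $d-1$ of the $\alpha_i$ form a basis.

Call $z,z'\in K$ \emph{conjugate} if $z'=z^{q^a}$ for some $a\ge 0$. This is an equivalence relation with classes of size at most $k$. Join distinct $z,z'\in K^*$ if $z/\alpha_i$ and $z'/\alpha_i$ are conjugate for some $i$. The resulting graph has maximum degree at most $d(k-1)=k^2-1$, so a maximal independent set $S\subset K^*$ has $|S|\ge(q^k-1)/k^2$.

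Let $V_1,\ldots,V_d$ be disjoint copies of $\F_q\times\F_p^*$. Vertices $(x_i,b_i)\in V_i$, $i=1,\ldots,d$, form an edge of $\mathcal H$ if
\begin{equation}\label{edge}
\alpha_1x_1+\cdots+\alpha_dx_d\in S\qquad\text{and}\qquad N(\alpha_1x_1+\cdots+\alpha_dx_d)=b_1\cdots b_d.
\end{equation}
The second condition, and the idea of keeping conjugates apart, are from \cite{PZ}. The coordinates $b_i$ go back to \cite{ARS}.

Every element of $K$ equals $\sum\alpha_ix_i$ for exactly $q$ tuples $(x_1,\ldots,x_d)$. So $\mathcal H$ has $q|S|(p-1)^{d-1}=\Omega(p^{md-1})$ edges and at most $dp^m$ vertices. Given a large $n$, we use Bertrand's postulate to choose $p$ between $\frac12(n/d)^{1/m}$ and $(n/d)^{1/m}$, and add isolated vertices. This gives $\Omega(n^{d-1/m})$ edges on $n$ vertices.

It remains to show that if $\mathcal H$ contains a copy of $K^{(d)}_{s_1,\ldots,s_d}$, with parts $A_1,\ldots,A_d$ of sizes $s_1,\ldots,s_d$, then $s_d\le k^rr!$. Two vertices of the same part extend a common $(d-1)$-set to an edge. Hence they lie in the same class $V_i$. They also have different first coordinates, because in \eqref{edge} the value $b_i$ is determined by $x_i$ and the other $d-1$ vertices. The properties of the $\alpha_i$ and of $S$ that we use are symmetric in the indices, so we may assume that $A_i\subset V_i$ for all $i$.

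Number the $m$ elements of $A_1\times\cdots\times A_{d-1}$ by $j=0,\ldots,r$. If the $j$-th one is $((x_i,b_i))_{i<d}$, put
$$\omega_j=\frac{\alpha_1x_1+\cdots+\alpha_{d-1}x_{d-1}}{\alpha_d},\qquad \beta_j=b_1\cdots b_{d-1}.$$
The $\omega_j$ are distinct, since $\alpha_1,\ldots,\alpha_{d-1}$ is a basis. By \eqref{edge}, every $(y,b)\in A_d$ satisfies
\begin{equation}\label{nbr}
\alpha_d(\omega_j+y)\in S\qquad\text{and}\qquad \beta_j^{-1}N(\omega_j+y)=b/N(\alpha_d)\qquad\text{for all } j.
\end{equation}
If two of the $\omega_j$ were conjugate, they would remain so after adding $y\in\F_q$, contradicting the independence of $S$. As $z\mapsto z^{p^{h-1}}$ is injective, it follows that the polynomials
$$P_j=\beta_j^{-1}\prod_{h=1}^{r}\prod_{a=0}^{k-1}\left(y_h+\omega_j^{q^ap^{h-1}}\right),\qquad j=0,\ldots,r,$$
satisfy the hypotheses of Lemma \ref{lem:count} over $K$. For $y\in\F_q$ we have $y^q=y$, and therefore
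$$P_j(y,y^p,\ldots,y^{p^{r-1}})=\beta_j^{-1}N(\omega_j+y).$$
By \eqref{nbr}, this value does not depend on $j$ when $(y,b)\in A_d$. So the vertices of $A_d$ give $s_d$ distinct solutions of $P_0=\cdots=P_r$, and Lemma \ref{lem:count} yields $s_d\le k^rr!$. This proves Theorem~\ref{thm:main}.

\subsection{Counting solutions using linear algebra}\label{sec:count}

We now prove Lemma \ref{lem:count}. For $e\in\Z^r$, let $W_e$ be the space of polynomials over $\F$ having degree at most $e_h$ in $y_h$ for each $h$, with $W_e=0$ if some $e_h$ is negative. Write $\bk=(k,\ldots,k)$, write $\one_h$ for the $h$-th unit vector, and put
$$c(e)=\dim\big(W_e/(P_0W_{e-\bk}+\cdots+P_rW_{e-\bk})\big).$$
Call $e$ \emph{balanced} if any two of its coordinates differ by at most one.

\begin{lemma}\label{lem:dim}
Under the hypotheses of Lemma \ref{lem:count}, every balanced $e$ satisfies
$$\sum_{t\in\Z}c(e+t\bk)\le k^rr!.$$
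\end{lemma}

\begin{proof}
We use induction on $r$. For $w\in\Z^r$, leave out the last polynomial and set
$$Q_w=W_w/(P_0W_{w-\bk}+\cdots+P_{r-1}W_{w-\bk}).$$
Then $c(w)$ is the dimension of the cokernel of the multiplication map $P_r:Q_{w-\bk}\to Q_w$. We carry out this multiplication one linear factor at a time.

List the coordinates of $e$ from largest to smallest and lower them by one in turn, going through the list $k$ times. This leads from $e$ to $e-\bk$ in $kr$ steps $v\to v-\one_h$. At each step, $v$ is balanced and $v_h$ is a largest coordinate of $v$. Match the $k$ steps in direction $h$ with the $k$ linear factors $y_h-u$ of $f_{rh}$. For each $t$, the map $P_r:Q_{e+(t-1)\bk}\to Q_{e+t\bk}$ is then a nonzero multiple of the composition of the $kr$ maps
\begin{equation}\label{step}
y_h-u:\ Q_{w-\one_h}\to Q_w,\qquad w=v+t\bk.
\end{equation}
The dimension of the cokernel is subadditive under composition. So it suffices to fix one step and show that the dimensions $\gamma_t$ of the cokernels of \eqref{step} satisfy $\sum_t\gamma_t\le k^{r-1}(r-1)!$.

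Let a bar denote the substitution $y_h=u$. Its kernel on $W_w$ is $(y_h-u)W_{w-\one_h}$, so
$$\gamma_t=\dim\Big(\overline{W_w}\Big/\big(\overline{P_0}\;\overline{W_{w-\bk}}+\cdots+\overline{P_{r-1}}\;\overline{W_{w-\bk}}\big)\Big).$$
Since $u$ is a root of $f_{rh}$, we have $f_{jh}(u)\ne0$ for all $j<r$.

If $r=1$, then $\overline{P_0}$ is a nonzero constant. Thus $\gamma_t=1$ for the unique $t$ with $0\le w<k$, and $\gamma_t=0$ otherwise, as required.

If $r\ge2$, then $\overline{P_0},\ldots,\overline{P_{r-1}}$ satisfy the hypotheses of Lemma \ref{lem:count} in the other $r-1$ variables. Let $c'$ be the corresponding function, and let a prime on a vector denote deletion of its $h$-th coordinate. We have $\overline{W_w}=W_{w'}$: this is clear if $w_h\ge0$, and otherwise both sides are zero because $w_h$ is a largest coordinate. For the same reason $\overline{W_{w-\bk}}=W_{w'-\bk'}$. Hence $\gamma_t=c'(v'+t\bk')$. As $v'$ is balanced, the induction hypothesis gives $\sum_t\gamma_t\le k^{r-1}(r-1)!$.
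\end{proof}

Finally, let $Z$ be any finite set of solutions of $P_0=\cdots=P_r$, and let $U_t$ be the space of functions on $Z$ given by polynomials in $W_{t\bk}$. Since the $P_j$ agree on $Z$, every element of $\sum_jP_jW_{(t-1)\bk}$ restricts to a function in $P_0U_{t-1}$. Therefore
$$\dim U_t\le\dim U_{t-1}+c(t\bk).$$
Now $U_{-1}=0$, while for large $t$ every function on $Z$ lies in $U_t$, by interpolation. Lemma \ref{lem:dim} with $e=0$ gives $|Z|\le\sum_{t\ge0}c(t\bk)\le k^rr!$, which proves Lemma \ref{lem:count}.

\end{document}
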